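\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Om}{\Omega}
\newcommand{\dOm}{{\partial\Omega}}
\newcommand{\lo}{\lambda_\Omega}
\newcommand{\ld}{\lambda_{\partial\Omega}}
\newcommand{\laa}{\lambda_\alpha}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\cM}{\mathcal M}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Sticky reflection under lower curvature bounds]{Functional inequalities for sticky-reflecting Brownian motion under lower curvature bounds, and their critical dimensions}
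\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the Poincar\'e and logarithmic Sobolev constants of sticky-reflecting Brownian motion on a compact manifold without any upper curvature bound and without a collar of the boundary. With boundary diffusion this is possible in every dimension. For pure sticky reflection at a convex boundary, a lower Ricci bound and the diameter control the Poincar\'e constant if and only if $d\le10$, and the logarithmic Sobolev constant if and only if $d\le9$. Both thresholds come from a uniform $W^{1,p}$ trace inequality, whose critical exponent we show to be $(1+\sqrt{d-1})/2$. A lower bound of optimal order for the first Steklov eigenvalue follows for $d\le10$.
\end{abstract}

\maketitle

\section{Introduction and description of main results}

Throughout, $\Om$ is a compact connected smooth Riemannian manifold of dimension $d\ge2$ whose boundary is nonempty, smooth and connected. We write $N$ for the outer unit normal and $\Pi(X,X)=\langle\na_XN,X\rangle$ for the second fundamental form. A superscript $\tau$ marks tangential objects. Sticky-reflecting Brownian motion is the diffusion whose generator acts as $\Delta$ in the interior and as $\beta\Delta^\tau-\gamma\,\partial/\partial N$ on $\dOm$, see \cite{GV}. It is reversible for
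\[
\laa=\al\lo+(1-\al)\ld,\qquad \frac{\al}{1-\al}\frac{|\dOm|}{|\Om|}=\gamma,
\]
where $\lo$ and $\ld$ are volume and surface measure, normalised to mass one. Its Poincar\'e and logarithmic Sobolev constants are called $C_\al,L_\al$ for $\beta=1$ and $\hat C_\al,\hat L_\al$ for $\beta=0$. As in earlier work, the corresponding constants $C_\Om,L_\Om$ of the Neumann Laplacian and $C_\dOm,L_\dOm$ of the closed manifold $\dOm$ count as known.

\smallskip
Konarovskyi, Marx and von Renesse \cite{KMR} estimated $C_\al$ for positive Ricci curvature and strictly convex boundary. Bormann, von Renesse and Wang \cite{BRW} allowed curvature of either sign and estimated all four constants, as well as the first nonzero Steklov eigenvalue $\sigma_1$ and the trace operator. They integrate by parts against a function of the distance to $\dOm$. This requires \emph{upper} bounds on the sectional curvature and on $\Pi$, and a collar in which the distance is smooth. The extensions to weights \cite{B} and to super and weak Poincar\'e inequalities \cite{W} use test functions of the same kind. For $\sigma_1$, the recent bounds in \cite{CCH} also depend on a collar. Escobar's bound $\sigma_1>\gamma_1/2$ for $\Ric\ge0$ and $\Pi\ge\gamma_1>0$ does not, but it degenerates for weakly convex boundaries (see \cite{E}, and \cite{DK,SWW} for its present status).

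\smallskip
We determine how much remains true when the upper bounds and the collar are dropped. For $K\ge0$ let $\cM(d,K,D)$ be the class of all $\Om$ as above with
\[
\Ric\ge-K,\qquad \Pi\ge0,\qquad \operatorname{diam}\Om\le D .
\]
No lower volume bound is imposed. In this introduction $c$ depends only on $d$ and $KD^2$.

\smallskip
First, with boundary diffusion the upper bounds are never needed. Proposition~\ref{prop:general} gives explicit bulk-boundary interaction constants, and hence bounds for $C_\al$ and $L_\al$, from the inradius, the ratio $|\dOm|/|\Om|$ and arbitrary lower bounds on the Ricci and mean curvature. The interaction constants are optimal on balls in space forms. For convex boundaries we obtain dimension-free bounds (Propositions~\ref{prop:convex} and~\ref{prop:lsi}). If $\Ric\ge0$ and $\Pi\ge0$ they read
\[
C_\al\le\max\{(8-7\al)C_\Om,\,C_\dOm\},\qquad
L_\al\le\max\{L_\Om+8(5+\log\tfrac1\al)C_\Om,\,3L_\dOm\}.
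\]

Second, and this is our main result, without boundary diffusion the answer depends on the dimension. For every $\al\in(0,1)$,
\[
\sup_{\cM(d,K,D)}\hat C_\al<\infty\iff d\le10,\qquad\quad
\sup_{\cM(d,K,D)}\hat L_\al<\infty\iff d\le9,
\]
and the finite suprema are at most $cD^2/\al$ (Propositions~\ref{prop:sticky} and~\ref{prop:stickylsi}). Likewise, an estimate
\[
\sigma_1\ge\frac1{cD^2}\,\frac{|\Om|}{|\dOm|}
\]
holds on $\cM(d,K,D)$ exactly when $d\le10$. The reason is that the norm of the trace operator $W^{1,p}(\lo)\to L^p(\ld)$ is bounded on $\cM(d,K,D)$ for $p>p_d$ and unbounded for $1\le p<p_d$, where
\[
p_d:=\frac{1+\sqrt{d-1}}2 .
\]
It is also bounded at $p=p_d$ if $3\le d\le10$ (Propositions~\ref{prop:trace} and~\ref{prop:example}). Note that $p_{10}=2$. The constants for $\beta=0$ can be computed from the proofs, but we do not evaluate them. We do not settle the endpoint $p=p_d$ in other dimensions, which plays no role for the process.

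\section{Poincar\'e Inequality}

We write $m(f)=\int f\,dm$, $E_\Om(f)=\lo(|\na f|^2)$ and $E_\dOm(f)=\ld(|\na^\tau f|^2)$. Thus $C_\al$ is the least constant with
\[
\Var_{\laa}(f)\le C_\al\,\mathcal E_\al(f),\qquad \mathcal E_\al:=\al E_\Om+(1-\al)E_\dOm,
\]
for all $f\in C^1(\Om)$. Logarithmic Sobolev constants are defined in the same way, with $\Ent_m(f^2)=m(f^2\log f^2)-m(f^2)\log m(f^2)$ in place of the variance. In particular $2C_\Om\le L_\Om$ and $2C_\dOm\le L_\dOm$. All these inequalities extend to Lipschitz functions. For a probability measure $m$, the inequalities of Jensen and Cauchy--Schwarz give
\begin{equation}\label{eq:jensen}
\Ent_m(f^2)\ge m(f^2)\log\frac{m(f^2)}{m(|f|)^2}\ge m(f^2)\log\frac1{m(f\ne0)} .
\end{equation}

Following \cite{KMR,BRW}, we look for $K_1,K_2$ such that
\begin{equation}\label{eq:mixed}
(\lo(f)-\ld(f))^2\le K_1E_\Om(f)+K_2E_\dOm(f),\qquad f\in C^1(\Om).
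\end{equation}
Since $\Var_{\laa}(f)=\al\Var_{\lo}(f)+(1-\al)\Var_{\ld}(f)+\al(1-\al)(\lo(f)-\ld(f))^2$, any such pair yields
\begin{equation}\label{eq:Calpha}
C_\al\le\max\{C_\Om+(1-\al)K_1,\ C_\dOm+\al K_2\}.
\end{equation}

Our first pair is obtained by moving the volume to the boundary along normal geodesics. Comparison in this direction needs lower curvature bounds only. The technique is that of Heintze and Karcher \cite{HK}; a related $L^1$ inequality appears in \cite[Proposition A.3]{YZ}.

\begin{proposition}\label{prop:general}
Let $\Ric\ge(d-1)k_1$ and $\tr\Pi\ge(d-1)\gamma_1$ with $k_1,\gamma_1\in\R$, and let $R$ be the inradius of $\Om$. Let $h''+k_1h=0$, $h(0)=1$, $h'(0)=-\gamma_1$, and put
\[
V(t)=h(t)^{1-d}\int_t^Rh^{d-1},\qquad
\Theta=\frac{|\dOm|}{|\Om|}\int_0^RV^2h^{d-1},\qquad
\Lambda=\frac{|\dOm|}{|\Om|}V(0).
\]
Then, for every $\eps>0$, \eqref{eq:mixed} and \eqref{eq:Calpha} hold with
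\[
K_1=(1+\eps)\Theta,\qquad K_2=(1+\eps^{-1})(\Lambda-1)C_\dOm .
\]
\end{proposition}

\begin{proof}
Up to a null set, $\Om$ is parametrised by $\exp_y(-tN)$ with $y\in\dOm$ and $0\le t<c(y)\le R$, where $c(y)$ is the cut distance. Let $J(y,t)$ be the Jacobian and $\pi(y,t)=y$. By the comparison theorem of \cite{HK}, $h>0$ on $[0,R)$ and $J/h^{d-1}$ is nonincreasing in $t$ with initial value $1$. Hence $J\le h^{d-1}$ and $\int_t^{c(y)}J(y,t')\,dt'\le V(t)J(y,t)$. By Fubini's theorem,
\[
\lo(|f-f\circ\pi|)\le\frac1{|\Om|}\int_\dOm\int_0^{c(y)}|\na f|\,VJ\,dt\,dy\le(\Theta E_\Om(f))^{1/2}.
\]
The image of $\lo$ under $\pi$ has the $\ld$-density $w(y)=\frac{|\dOm|}{|\Om|}\int_0^{c(y)}J\,dt$. As $0\le w\le\Lambda$ and $\ld(w)=1$, we have $\Var_{\ld}(w)\le\Lambda-1$. Therefore
\[
|\lo(f\circ\pi)-\ld(f)|=|\operatorname{Cov}_{\ld}(f,w)|\le\big((\Lambda-1)C_\dOm E_\dOm(f)\big)^{1/2}.
\]
Add the two estimates and square.
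\end{proof}

For convex boundaries we can achieve $K_2=0$ and remove the dependence on $d$ and $|\dOm|/|\Om|$. We need Reilly's formula in its well-known version for vector fields.

\begin{lemma}\label{lem:reilly}
Let $Y$ be a smooth vector field such that $\langle Y,N\rangle=\sigma$ is constant on $\dOm$, and let $Z=(\dv Y)Y-\na_YY$. Then
\begin{align*}
\dv Z&=(\dv Y)^2-\tr(\na Y\circ\na Y)-\Ric(Y,Y),\\
\langle Z,N\rangle&=\sigma\dv^\tau Y^\tau+\sigma^2\tr\Pi+\Pi(Y^\tau,Y^\tau).
\end{align*}
\end{lemma}

\begin{proof}
The first line is the Ricci identity. For the second, insert $\dv Y=\dv^\tau Y^\tau+\sigma\tr\Pi+\langle\na_NY,N\rangle$ and $\langle\na_YY,N\rangle=-\Pi(Y^\tau,Y^\tau)+\sigma\langle\na_NY,N\rangle$.
\end{proof}

\begin{proposition}\label{prop:convex}
Let $\Pi\ge0$. Then \eqref{eq:mixed} and \eqref{eq:Calpha} hold with $K_2=0$ and
\[
K_1=7C_\Om\quad\text{if }\Ric\ge0,\qquad\quad K_1=540L_\Om e^{8KL_\Om}\quad\text{if }\Ric\ge-K .
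\]
\end{proposition}

\begin{proof}
As in \cite{R}, solve $\Delta v=1$ with $\partial v/\partial N=|\Om|/|\dOm|$, and put $g=|\na v|$. Green's formula reads
\begin{equation}\label{eq:green}
\ld(f)-\lo(f)=\lo(\langle\na f,\na v\rangle),
\end{equation}
so it suffices to bound $\kappa:=\lo(g^2)$. Integrating Lemma~\ref{lem:reilly} with $Y=\na v$ gives
\[
E_\Om(g)\le\lo(|\na^2v|^2)\le1+K\kappa .
\]
The level sets of $v$ are null sets because $\Delta v=1$, so we may assume $\lo(v<0)=1/2$. Taking $f=(k-v)^+$ in \eqref{eq:green} shows $\lo(g^21_{\{v<k\}})\le\lo((k-v)^+)$. A function $f$ that vanishes on half of $\Om$ satisfies $\lo(f)^2\le\frac12\lo(f^2)\le\Var_{\lo}(f)$. Thus $\lo(v^-)^2\le C_\Om E_\Om(v^-)\le C_\Om\lo(v^-)$, and consequently
\begin{equation}\label{eq:trunc}
\lo(g^21_{\{v<k\}})\le k+C_\Om,\qquad k\ge0.
\end{equation}

If $K=0$, then $\Var_{\lo}(g)\le C_\Om$. Since $\operatorname{sgn}v$ has mean zero,
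\[
\lo(g)=2\lo(g1_{\{v<0\}})+\lo(g\operatorname{sgn}v)\le(\sqrt2+1)C_\Om^{1/2}.
\]
Hence $\kappa\le(4+2\sqrt2)C_\Om\le7C_\Om$.

In general let $j=6e^{1+4KL_\Om}$ and $k=jC_\Om$. The Poincar\'e inequality for $\min(v^+,k)$ and \eqref{eq:trunc} give $k^2\lo(v\ge k)\le4jC_\Om^2$. Using \eqref{eq:trunc} once more, we find $\lo(g>jC_\Om^{1/2})\le4/j+2/j$. So by \eqref{eq:jensen}, the function $u=(g-jC_\Om^{1/2})^+$ satisfies
\[
(1+4KL_\Om)\lo(u^2)\le\Ent_{\lo}(u^2)\le L_\Om(1+K\kappa).
\]
It follows that $\kappa\le2j^2C_\Om+2\lo(u^2)\le j^2L_\Om+2L_\Om+\kappa/2$. Finally $2j^2+4\le540e^{8KL_\Om}$.
\end{proof}

\subsection{Example: Balls in space forms}
For a geodesic ball in a space form we have $J=h^{d-1}$ and $\Lambda=1$. Letting $\eps\to0$ in Proposition~\ref{prop:general} gives $K_1=\Theta$ and $K_2=0$. No smaller $K_1$ is possible, since the radial function $\int_0^tV$ gives equality in \eqref{eq:mixed}. For the Euclidean unit ball $\Theta=1/(d(d+2))$, with equality for $f=|x|^2$. In the plane this is $1/8$, compared with $3/16$ in \cite{KMR}. (The same $f$ shows that the value $C_\Om/4\approx0.074$ listed in \cite[Section 2.1.1]{BRW} is too small.)

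\section{Pure sticky reflection ($\beta=0$): Spectral gap}

Here $\hat C_\al$ is the least constant with $\Var_{\laa}(f)\le\hat C_\al\,\al E_\Om(f)$. Let $K_{\dOm,\Om}$ be the least constant with $\Var_{\ld}(f)\le K_{\dOm,\Om}E_\Om(f)$. By the variational characterisation of $\sigma_1$ it equals $|\Om|/(|\dOm|\sigma_1)$. The following proof uses Propositions~\ref{prop:trace} and~\ref{prop:example}, which are proved in Section~\ref{sec:bii}.

\begin{proposition}\label{prop:sticky}
If $d\le10$, there is $c=c(d,KD^2)$ such that for all $\Om\in\cM(d,K,D)$ and $\al\in(0,1)$
\[
\hat C_\al\le\frac{cD^2}\al,\qquad K_{\dOm,\Om}\le cD^2,\qquad \sigma_1\ge\frac1{cD^2}\frac{|\Om|}{|\dOm|}.
\]
If $d\ge11$, then $K_{\dOm,\Om}$ and, for each $\al\in(0,1)$, $\hat C_\al$ are unbounded on $\cM(d,0,D)$.
\end{proposition}

\begin{proof}
For $d\le10$, Proposition~\ref{prop:trace} applies with $p=2$, and $C_\Om\le cD^2$ by \eqref{eq:poinc} below. So $g=f-\lo(f)$ satisfies $\lo(g^2)+\ld(g^2)\le cD^2E_\Om(f)$, which gives all three estimates.

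For $d\ge11$ we have $p_d>2$. The functions of Proposition~\ref{prop:example} satisfy $\ld(f_n\neq0)\to0$, so $\Var_{\ld}(f_n)\ge\frac12\ld(f_n^2)$ for large $n$, and $\Var_{\ld}(f_n)/E_\Om(f_n)\to\infty$. Finally $\al\hat C_\al\ge(1-\al)K_{\dOm,\Om}$, and rescaling gives any prescribed $D$.
\end{proof}

\begin{remark}
The Steklov bound has the right order. The flat M\"obius band obtained from $\R\times[-\eps,\eps]$ by identifying $(x,y)$ with $(x+2\pi,-y)$ has $\Pi=0$ and $|\Om|/|\dOm|=\eps$, and the test function $\cos x$ gives $\sigma_1\le\eps$. Since $C_\Om$ stays bounded as $\eps\to0$, this also shows that the collar in \cite{BRW} is a separate hypothesis. The parameter $t_1$ in \cite[Corollary 2.1]{BRW} has to stay below the normal injectivity radius.
\end{remark}

\begin{remark}
Convexity cannot be relaxed to an arbitrary lower bound on $\Pi$. Consider solids of revolution in $\R^3$ in which a fixed thick rim is joined, with uniformly bounded curvature, to the sheet $\{x_1^2+x_2^2\le1,\ |x_3|\le\eps\}$. A fixed bump function of $(x_1,x_2)$ supported in the unit disc shows that $K_{\dOm,\Om}$ is at least of order $1/\eps$.
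\end{remark}

\section{Logarithmic Sobolev Inequality}

Let $\ell(\al)=(1-\al)\frac{\log\al-\log(1-\al)}{2\al-1}$, with $\ell(1/2)=1$. By \cite[Proposition 4.2]{BRW}, which builds on \cite{CM}, inequality \eqref{eq:mixed} implies
\[
L_\al\le\max\{L_\Om+\ell(\al)(C_\Om+K_1),\ L_\dOm+\ell(1-\al)(C_\dOm+K_2)\}.
\]
So Proposition~\ref{prop:general} already bounds $L_\al$ under lower bounds on the Ricci and mean curvature. This bound diverges as $\al\to1$. In \cite{BRW} the divergence is removed by means of a trace logarithmic Sobolev inequality, whose constant turns out to be unbounded on $\cM(d,K,D)$ for $d\ge10$. We show that $K_2=0$ is enough.

\begin{proposition}\label{prop:lsi}
Suppose that \eqref{eq:mixed} holds with $K_2=0$. Let $1/C_{\rm Dir}$ be the first Dirichlet eigenvalue of $\Om$. Then for all $\al\in(0,1)$
\[
C_{\rm Dir}\log\tfrac1\al\le L_\al\le\max\big\{L_\Om+(5+\log\tfrac1\al)(C_\Om+K_1),\ 3L_\dOm\big\}.
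\]
\end{proposition}

\begin{proof}
A first Dirichlet eigenfunction with $\lo(f^2)=1$ has $\Ent_{\laa}(f^2)\ge\al\log\frac1\al$ and $\mathcal E_\al(f)=\al/C_{\rm Dir}$. This is the lower bound.

For the upper bound let $f$ be nonconstant, put $B=C_\Om+K_1$, and omit the argument $f$ of the energies. Let $g=f-\ld(f)$ if $\al\le1/2$, and $g=f-\lo(f)$ otherwise. Normalise so that $\laa(g^2)=1$, and write $a=\lo(g^2)\le1/\al$ and $b=\ld(g^2)\le1/(1-\al)$. Rothaus' lemma \cite[Lemma 5.1.4]{BGL} states that $\Ent_m(f^2)\le\Ent_m(g^2)+2m(g^2)$ whenever $f-g$ is constant. Hence
\begin{equation}\label{eq:split}
\Ent_{\laa}(f^2)\le\al L_\Om E_\Om+(1-\al)L_\dOm E_\dOm+\al a(2+\log a)+(1-\al)b(2+\log b).
\end{equation}
If $\al\le1/2$, then $a\le BE_\Om$, $\log a\le\log\frac1\al$, $b\le C_\dOm E_\dOm$ and $\log b\le1$. The claim follows.

If $\al>1/2$, then $a\le C_\Om E_\Om$, $\log a\le1$ and $b\le C_\dOm E_\dOm+K_1E_\Om$. Applying \eqref{eq:mixed} to $|g|$ gives $\ld(|g|)^2\le2a+2K_1E_\Om\le2BE_\Om$. Now \eqref{eq:jensen}, $\log t\le t/2$ and $(1-\al)b\le1\le2\al$ yield
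\[
(1-\al)b\log b\le(1-\al)\big[\Ent_{\ld}(g^2)+b\log(2BE_\Om)\big]\le(1-\al)L_\dOm E_\dOm+2\al BE_\Om .
\]
So the right-hand side of \eqref{eq:split} is at most $(L_\Om+5B)\al E_\Om+2(L_\dOm+C_\dOm)(1-\al)E_\dOm$.
\end{proof}

Inserting Proposition~\ref{prop:convex} gives bounds that are free of the dimension and have the correct order in $\al$.

\begin{corollary}
Let $\Pi\ge0$ and $\Ric\ge-K$. Then
\[
L_\al\le\max\{L_\Om+(5+\log\tfrac1\al)B,\ 3L_\dOm\}
\]
with $B=541L_\Om e^{8KL_\Om}$. If $K=0$ one may take $B=8C_\Om$.
\end{corollary}

\section{Pure sticky reflection ($\beta=0$): Entropy}

Let $\hat L_\al$ and $L_{\dOm,\Om}$ be the least constants with $\Ent_{\laa}(f^2)\le\hat L_\al\,\al E_\Om(f)$ and $\Ent_{\ld}(f^2)\le L_{\dOm,\Om}E_\Om(f)$.

\begin{proposition}\label{prop:stickylsi}
If $d\le9$, there is $c=c(d,KD^2)$ such that for all $\Om\in\cM(d,K,D)$ and $\al\in(0,1)$
\[
\hat L_\al\le\frac{cD^2}\al,\qquad L_{\dOm,\Om}\le cD^2 .
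\]
If $d\ge10$, then $L_{\dOm,\Om}$ and, for each $\al\in(0,1)$, $\hat L_\al$ are unbounded on $\cM(d,0,D)$.
\end{proposition}

\begin{proof}
The first part is Proposition~\ref{prop:tracelsi}. By \eqref{eq:jensen}, the functions of Proposition~\ref{prop:example} satisfy
\[
\Ent_{\ld}(f_n^2)\ge C^{-1}n\,e^{2(p_d-2)n}E_\Om(f_n)
\]
for large $n$, and $p_d\ge2$ if $d\ge10$. Finally $\Ent_{\laa}\ge(1-\al)\Ent_{\ld}$.
\end{proof}

\section{Boundary-Interior Inequalities}\label{sec:bii}

In the first two subsections $\Om\in\cM(d,K,D)$, and in their proofs we rescale to $D=1$. Integrals and norms without a specified measure refer to $\lo$. The letter $C$ denotes constants depending only on $d$, $K$ and the exponents involved. We use the standard isoperimetric inequality under a curvature-dimension-diameter condition (see \cite{G}, and \cite{M} for convex boundaries), in the form
\begin{equation}\label{eq:iso}
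\|f\|_{d/(d-1)}\le C\|\na f\|_1\quad\text{if $0$ is a median of }f .
\end{equation}
Applied to powers of $f$, it gives
\begin{align}
\|f\|_p&\le C\|\na f\|_p&&\text{if $0$ is a median of $f$ and }1\le p<\infty,\label{eq:poinc}\\
\|f\|_r&\le C(\|f\|_2+\|\na f\|_2)&&\text{if $r<\infty$ and }(d-2)r\le2d.\label{eq:sob}
\end{align}

\subsection{A Uniform Trace Inequality}

\begin{proposition}\label{prop:trace}
Let $p>p_d$, or let $p=p_d$ and $3\le d\le10$. There is $c=c(d,p,KD^2)$ such that for all $\Om\in\cM(d,K,D)$ and $f\in C^1(\Om)$
\[
\int_\dOm|f|^p\,d\ld\le c\int_\Om\big(|f|^p+D^p|\na f|^p\big)\,d\lo .
\]
\end{proposition}

In place of a function of the distance to $\dOm$ we use the logarithm $v$ of a Robin ground state. For $p=2$ it solves $\Delta v+|\na v|^2=\mu$ with $\partial v/\partial N=\tau|\Om|/|\dOm|$, and then $\tau\ld(f^2)\le E_\Om(f)+\mu\lo(f^2)$. Since $\tau=\mu-\int|\na v|^2$, it is enough to show that $\int|\na v|^2=o(\mu)$ as $\mu\to0$, uniformly in $\Om$. We do this by weighting Reilly's formula with a suitable power of the ground state. Weights of this kind are familiar from Liouville theorems \cite{GS,GHW}. For Reilly-type identities applied to the flux of the $p$-Laplacian see \cite{CiM}.

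\smallskip
Fix the constants
\[
s=p-1,\quad p'=\frac ps,\quad m=\frac1{(2s+1)^2},\quad x=\frac{2s}{4s^2+2s+1},\quad a=s-\frac x2 .
\]
Then $0<x<1$ and $0<a<s$. The condition $p\ge p_d$ is equivalent to $m\le1/(d-1)$, and likewise for strict inequalities.

To work with smooth solutions we modify the $p$-Laplacian for small gradients. Choose an odd $\varphi\in C^\infty(\R)$ with $\varphi'>0$ and $\varphi(t)=t^s$ for $t\ge1$. Let $\Phi'=p\varphi$ and $\Phi(1)=1$, and set $\varphi_\eps(t)=\eps^s\varphi(t/\eps)$ and $\Phi_\eps(t)=\eps^p\Phi(t/\eps)$. To a function $v$ we attach
\[
b_1=\varphi_\eps'(|\na v|),\quad b_2=\frac{\varphi_\eps(|\na v|)}{|\na v|},\quad Y=b_2\na v,\quad G=\langle Y,\na v\rangle=|Y||\na v|,
\]
where $b_2=b_1$ if $\na v=0$. Then $Y$ depends smoothly on $\na v$, and $C^{-1}\le b_2/b_1\le C$. The four functions
\begin{equation}\label{eq:errors}
\Phi_\eps(|\na v|)-G,\qquad|\na v|^p-G,\qquad|Y|^{p'}-G,\qquad\zeta:=G\Big(\frac{b_2}{b_1}-\frac1s\Big)
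\end{equation}
vanish where $|\na v|\ge\eps$ and are bounded by $C\eps^p$. Given $\mu\in(0,1/4)$, we fix $\eps\in(0,1)$ so small that \emph{they are all bounded by $\mu^2$ in absolute value}. For $p=2$ one can take $\varphi(t)=t$, and they vanish identically.

\begin{lemma}\label{lem:ground}
There are $\tau>0$ and $v\in C^\infty(\Om)$ with median $0$ such that
\begin{equation}\label{eq:pde}
\dv Y=M-sG\ \text{ in }\Om,\qquad\langle Y,N\rangle=\sigma:=\tau\frac{|\Om|}{|\dOm|}\ \text{ on }\dOm,
\end{equation}
where $M:=\mu+\Phi_\eps(|\na v|)-G$ satisfies $|M-\mu|\le\mu^2$, and such that
\begin{equation}\label{eq:tau}
\tau\ld(|f|^p)\le\int(|\na f|^p+|f|^p),\qquad f\in C^1(\Om).
\end{equation}
\end{lemma}

\begin{proof}
Let $H(u,\xi)=|u|^p\Phi_\eps(|\xi|/|u|)$, which equals $|\xi|^p$ for $|\xi|\ge\eps|u|$. This function is $C^1$, homogeneous of degree $p$ and convex in $\xi$, and it differs from $|\xi|^p$ by at most $2\mu^2|u|^p$. By compactness of the Sobolev embedding and of the trace, the supremum
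\[
\Gamma(\tau)=\sup\Big\{\tau\ld(|u|^p)-\int H(u,\na u):\ u\in W^{1,p}(\Om),\ \|u\|_p=1\Big\}
\]
is finite and is attained at some $u\ge0$. The function $\Gamma$ is convex on $\R$, hence continuous. Also $\Gamma(0)\le2\mu^2<\mu$ and $\Gamma(\tau)\ge\tau-2\mu^2$. So $\Gamma(\tau)=\mu$ for some $\tau>0$, and \eqref{eq:tau} follows because $\mu+2\mu^2\le1$.

The regularity theory that we now invoke is used only qualitatively. The Euler--Lagrange equation of $u$ has the structure $\langle H_\xi,\xi\rangle\ge p|\xi|^p-Cu^p$, $|H_\xi|\le C(|\xi|^s+u^s)$, $|H_u|\le Cu^s$, and conormal derivative $p\sigma u^s\ge0$. Moser iteration and the weak Harnack inequality \cite{T}, applied at $\dOm$ after reflection, give $0<\inf u\le\sup u<\infty$. Thus $v=\log u$ is bounded, and it minimises
\[
\int e^{pv}\big(\Phi_\eps(|\na v|)+\mu\big)-\tau\ld(e^{pv}).
\]
Variation in the direction $e^{-pv}\eta$, with $\eta$ smooth, gives
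\[
\int\big[\langle Y,\na\eta\rangle+\eta\,(\mu+\Phi_\eps(|\na v|)-pG)\big]=\tau\ld(\eta),
\]
which is the weak form of \eqref{eq:pde}. Bounded weak solutions of such conormal problems have H\"older continuous gradient up to the boundary \cite[Theorem 2]{L}. The equation is then uniformly elliptic, so $v$ is smooth by Schauder theory. Finally, \eqref{eq:pde} is unchanged if a constant is added to $v$.
\end{proof}

\begin{lemma}\label{lem:first}
For $\mu\le\mu_0(d,p,K)$ and all $k\in\R$,
\begin{gather}
\int_{\{v<k\}}G\le2\mu\int(k-v)^+,\qquad\int|v|^p\le C\mu,\label{eq:first1}\\
\int e^{av}\le C,\qquad\int e^{av}G\le C\mu,\qquad v\ge-C.\label{eq:first2}
\end{gather}
\end{lemma}

\begin{proof}
For locally Lipschitz $\psi\ge0$ we have $\int\dv(\psi(v)Y)\ge0$, since $\sigma>0$. Hence
\[
\int(s\psi-\psi')(v)\,G\le2\mu\int\psi(v).
\]
The choice $\psi(t)=(k-t)^+$ gives the first estimate. The choice $\psi=1$ gives $\int|\na v|^p\le C\mu$, and \eqref{eq:poinc} gives the second. The choice $\psi(t)=e^{at}$ gives $(s-a)\int e^{av}G\le2\mu\int e^{av}$. The function $f=e^{av/p}$ has median $1$, so
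\[
\|f\|_p\le1+C\|\na f\|_p\le1+C\mu^{1/p}\|f\|_p .
\]
For small $\mu$ this proves the third and fourth estimates.

The last one is De Giorgi's argument. For $k\ge0$ let $w=(-k-v)^+$, $P(k)=\lo(v<-k)$ and $y(k)=\int w$. By \eqref{eq:first1} and \eqref{eq:iso}, $\int|\na w|^p\le y+P\le C\int|\na w|+P$. Young's inequality on $\{v<-k\}$ gives $\int|\na w|^p\le CP$, hence $\int|\na w|\le CP$. So $y\le P^{1/d}\|w\|_{d/(d-1)}\le CP^{1+1/d}$. Since $y'=-P$ almost everywhere, $(y^{1/(d+1)})'\le-1/C$ as long as $y>0$. As $y(0)\le C$, the function $y$ vanishes at some $k\le C$.
\end{proof}

The exponent $p_d$ enters through the next lemma.

\begin{lemma}\label{lem:second}
Let $\vartheta=\min\{1,2/p'\}$. For $\mu\le\mu_0$,
\[
\int e^{-v}\big(|\na Y|^2+G^2+|Y|^2\big)\le C\mu^\vartheta .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: pointwise identities.} At a given point choose an orthonormal basis with $\na v=|\na v|e_1$. If $\na v=0$, let $e_1$ be an eigenvector for the largest eigenvalue of the Hessian $(v_{ij})$. With $b_i:=b_2$ for $i\ge2$ we have $\langle\na_{e_j}Y,e_i\rangle=b_iv_{ij}$. Put $q=b_1v_{11}$. Then
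\begin{equation}\label{eq:pointwise}
\langle\na_YY,\na v\rangle=Gq,\qquad\langle Y,\na G\rangle=Gq\Big(1+\frac{b_2}{b_1}\Big)=(p'G+\zeta)q .
\end{equation}
Moreover $S:=\tr(\na Y\circ\na Y)=\sum_{i,j}b_ib_jv_{ij}^2$ satisfies
\[
S\ge C^{-1}|\na Y|^2,\qquad S\ge\sum_i(b_iv_{ii})^2\ge q^2+\frac{(\dv Y-q)^2}{d-1}.
\]
Consequently
\begin{equation}\label{eq:Q}
Q:=S-q^2-m(\dv Y-q)^2\ge\Big(\frac1{d-1}-m\Big)(\dv Y-q)^2\ge0 .
\end{equation}
Let $A=q-sxG$. By \eqref{eq:pde},
\begin{equation}\label{eq:lin}
\dv Y-q=M-A-s(1+x)G,\qquad\dv Y+aG=M-\tfrac x2G .
\end{equation}
We claim that
\begin{equation}\label{eq:algebra}
S-(\dv Y+aG)^2-\frac as\,Gq=Q+A^2+m(M-A)^2-M^2 .
\end{equation}
To check this, write $S=Q+q^2+m(\dv Y-q)^2$ and expand in $A,G,M$, using $2ms(1+x)=x$. The coefficient of $MG$ is $-x+x=0$. The coefficient of $AG$ is $2sx+x-1+\frac x{2s}$, which vanishes by the definition of $x$. The coefficient of $G^2$ is $\frac{sx}2$ times that of $AG$. The remaining terms form the right-hand side.

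\emph{Step 2: the weighted Reilly formula.} Let $Z$ be as in Lemma~\ref{lem:reilly}. Since $\Pi\ge0$, integration by parts on $\dOm$ gives
\[
\ld\big(e^{av}\langle Z,N\rangle\big)\ge-a\sigma\ld\big(e^{av}b_2|\na^\tau v|^2\big)\ge-a\ld\big(e^{av}G\langle Y,N\rangle\big).
\]
So the field $e^{av}(Z+aGY)$ has nonnegative total flux. By Lemma~\ref{lem:reilly}, \eqref{eq:pointwise} and $p'-1=1/s$, its divergence is
\[
e^{av}\Big[(\dv Y+aG)^2-S+\frac as\,Gq+a\zeta q-\Ric(Y,Y)\Big].
\]
With \eqref{eq:algebra} we obtain $\int e^{av}(A^2+Q)\le\int e^{av}(M^2+a\zeta q+K|Y|^2)$. Since $|a\zeta q|\le\frac12A^2+C\mu^2(1+G)$, the bounds \eqref{eq:first2} yield
\begin{equation}\label{eq:key}
\int e^{av}(\tfrac12A^2+Q)\le C\mu^2+K\int e^{av}|Y|^2 .
\end{equation}

By \eqref{eq:errors} and \eqref{eq:first2}, $\int e^{av}|Y|^{p'}\le C\mu$. If $p\le2$, then $p'\ge2$, and H\"older's inequality gives $\int e^{av}|Y|^2\le C\mu^{2/p'}$. If $p>2$, our assumptions force $p>p_d$, so \eqref{eq:Q} and \eqref{eq:lin} give $G^2\le C(\mu^2+A^2+Q)$. As $p'<2<2p'$, for every $\eta>0$ we then have
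\[
|Y|^2\le\eta|Y|^{2p'}+C_\eta|Y|^{p'}\le C\eta(\mu^2+A^2+Q)+C_\eta|Y|^{p'},
\]
and for small $\eta$ the terms $A^2+Q$ are absorbed in \eqref{eq:key}. In both cases $\int e^{av}(A^2+Q+|Y|^2)\le C\mu^\vartheta$. Since $v\ge-C$, we have $e^{-v}\le Ce^{av}$, and hence
\begin{equation}\label{eq:key2}
\int e^{-v}(A^2+Q+|Y|^2+\mu^2)\le C\mu^\vartheta .
\end{equation}

\emph{Step 3: the remaining terms.} The field $e^{-v}GY$ has nonnegative flux. By \eqref{eq:pde} and \eqref{eq:pointwise} its divergence is
\[
e^{-v}\big[-p(1-x)G^2+(p'A+M)G+\zeta(A+sxG)\big].
\]
As $x<1$, Young's inequality gives $\int e^{-v}G^2\le C\int e^{-v}(A^2+\mu^2)$. Finally $|\na Y|^2\le CS\le C(Q+A^2+G^2+\mu^2)$, and \eqref{eq:key2} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:trace}]
There is an exponent $r>\max\{2,p'\}=2/\vartheta$ for which \eqref{eq:sob} holds. This is clear for $d=2$. For $d\ge3$ put $k=\sqrt{d-1}>1$. Then $p\ge p_d$ gives
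\[
p'\le\frac{k+1}{k-1}<\frac{2(k^2+1)}{k^2-1}=\frac{2d}{d-2}=:r .
\]
The Lipschitz function $F=e^{-v/2}|Y|$ satisfies $|\na F|\le e^{-v/2}(|\na Y|+G/2)$. So $\|F\|_r\le C\mu^{\vartheta/2}$ by Lemma~\ref{lem:second}. Let $0<\delta<T$. By \eqref{eq:first1}, $\lo(v\ge\delta)\le C\mu\delta^{-p}$, and therefore
\[
\int_{\{\delta\le v\le T\}}|Y|^{p'}\le e^{p'T/2}\|F\|_r^{p'}\,\lo(v\ge\delta)^{1-p'/r}\le C_{\delta,T}\,\mu^{1+\nu},\qquad\nu:=p'\Big(\frac\vartheta2-\frac1r\Big)>0 .
\]
On $\{v<\delta\}$ we use \eqref{eq:first1}, and on $\{v>T\}$ we use \eqref{eq:first2}. Altogether
\[
\frac1\mu\int G\le2\delta+C\mu^{1/p}+C_{\delta,T}\,\mu^\nu+\mu+Ce^{-aT}.
\]
Choose first $\delta$ and $T$, and then $\mu$, depending only on $d,p,K$, so that the right-hand side is at most $1/(4s)$. Integrating \eqref{eq:pde} gives
\[
\tau=\int\dv Y\ge\mu-\mu^2-s\int G\ge\frac\mu2 .
\]
The claim now follows from \eqref{eq:tau}, with $c=2/\mu$.
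\end{proof}

\subsection{Trace Logarithmic Sobolev Inequality}

\begin{proposition}\label{prop:tracelsi}
Let $d\le9$. There is $c=c(d,KD^2)$ such that
\[
\Ent_{\laa}(f^2)\le cD^2E_\Om(f)
\]
for all $\Om\in\cM(d,K,D)$, $f\in C^1(\Om)$ and $\al\in[0,1]$.
\end{proposition}

\begin{proof}
Let $p=p_9=\frac12+\sqrt2<2$, $l=2+\frac{2-p}{d-1}$ and $r=\frac{2d}{d-1}$. Then $2<l\le r$ and $2(l-p)/(2-p)=r$. Put $g=f-\lo(f)$ and apply Proposition~\ref{prop:trace} to $|g|^{l/p}$. H\"older's inequality, \eqref{eq:poinc} and \eqref{eq:sob} give
\[
\ld(|g|^l)\le C\big(\|g\|_l^l+\|g\|_r^{l-p}\|\na g\|_2^p\big)\le CE_\Om(f)^{l/2}.
\]
The same bound holds for $\lo(|g|^l)$, hence for $\laa(|g|^l)$. We conclude as in \cite[Proposition 6.2.3]{BGL} and \cite[Section 6.2]{BRW}. By Jensen's inequality,
\[
\Ent_{\laa}(g^2)\le\frac l{l-2}\,\laa(g^2)\log\frac{\laa(|g|^l)^{2/l}}{\laa(g^2)}\le\frac l{l-2}\,\laa(|g|^l)^{2/l}.
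\]
Rothaus' lemma finishes the proof.
\end{proof}

\subsection{Sharpness of the Exponent}

Below, $C$ and the constants implicit in $\asymp$ depend only on $d$ and $p$.

\begin{proposition}\label{prop:example}
Let $d\ge3$. There are $\Om_n\in\cM(d,0,4)$, $n\ge1$, diffeomorphic to a closed ball and with totally geodesic boundary, and $f_n\in C^\infty(\Om_n)$ such that for every $p\ge1$
\begin{gather*}
\lambda_{\partial\Om_n}(|f_n|^p)\asymp\lambda_{\partial\Om_n}(f_n\ne0)\asymp e^{-dn},\\
\lambda_{\Om_n}(|f_n|^p+|\na f_n|^p)\le Ce^{-dn}e^{2(p-p_d)n}.
\end{gather*}
In particular, the conclusion of Proposition~\ref{prop:trace} fails for $1\le p<p_d$.
\end{proposition}

The manifold $\Om_n$ will be half of a thin spindle whose cross sections are strongly flattened near one tip. The flattening is a Cheeger deformation \cite{C}. As in \cite{Wei}, the concavity of the warping function in many directions compensates for the negative curvature created in one direction.

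\smallskip
Write the points of $S^{d-1}\subset\R^{d-2}\times\mathbb C$ as $(\omega\cos\theta,e^{it}\sin\theta)$ with $\omega\in S^{d-3}$ and $\theta\in[0,\pi/2]$. For $u\ge0$ let
\[
\hat g_u=d\theta^2+\cos^2\theta\,d\omega^2+\psi^2dt^2,\qquad\psi=\sqrt z\,\sin\theta,\qquad z=\frac1{1+u^2\sin^2\theta}.
\]
The metric $\hat g_0$ is round, and $\hat g_u=\hat g_0-u^2z(\sin^2\theta\,dt)^2$ is smooth because $\sin^2\theta\,dt$ is a smooth one-form.

Let $w(r)=\sqrt{1-r^2}$ and $r=\tanh\xi$. Then $w=1/\cosh\xi$, $dr=w^2d\xi$ and $w''/w=-w^{-4}$. Dots denote derivatives in $\xi$. For small $\eps>0$ we round off the two ends of $\eps w$. That is, we choose a smooth concave function $w_\eps$ with $|w_\eps'|\le1$, on an interval of length at most $3$, that equals $\eps w$ wherever $|\eps w'|\le1/2$ and vanishes at both endpoints with the profile of a small round sphere.

\begin{lemma}\label{lem:ricci}
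Let $0\le u\in C_c^\infty(\R)$ be a function of $\xi$ with
\begin{equation}\label{eq:ode}
2\dot u^2-u\ddot u\le(d-1)(1+u^2).
\end{equation}
For all sufficiently small $\eps$, $g=dr^2+w_\eps^2\hat g_u$ is a smooth metric on $S^d$ with $\Ric\ge0$.
\end{lemma}

\begin{proof}
For small $\eps$ we have $w_\eps=\eps w$ near the support of $u$. Off this support the metric is rotationally symmetric and closes smoothly, and its sectional curvatures $-w_\eps''/w_\eps$ and $(1-w_\eps'^2)/w_\eps^2$ are nonnegative.

On the support of $u$ let $X=X_r\partial_r+\hat X$, where $\hat X$ is tangent to $S^{d-1}$ and has $\theta$-component $X_\theta$. The formulas for warped products over the $(r,\theta)$-plane give
\begin{align*}
\Ric(\partial_r,\partial_r)&=-(d-1)\frac{w''}w-\frac{\psi_{rr}}\psi-2\frac{w'}w\frac{\psi_r}\psi,\qquad
\Ric(\partial_r,\hat X)=-\frac{\psi_{r\theta}}\psi X_\theta,\\
\Ric(\hat X,\hat X)&=\Ric_{\hat g_u}(\hat X,\hat X)+O(\eps^2)\,\hat g_u(\hat X,\hat X).
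\end{align*}
The error term is uniform for fixed $u$. Indeed, it is $g(\hat X,\hat X)$ times an expression in the principal curvatures $w'/w$ and $w'/w+\psi_r/\psi$ of the slices and their $r$-derivatives, and these are bounded and independent of $\eps$. Differentiating $\psi$, we find
\begin{gather*}
\frac{\psi_r}\psi=-zuu_r\sin^2\theta,\qquad
\frac{\psi_{rr}}\psi=z(2u_r^2-uu_{rr})\sin^2\theta-3z^2u_r^2\sin^2\theta,\\
\frac{\psi_{r\theta}}\psi=-3z^2uu_r\sin\theta\cos\theta,\qquad
\frac{\psi_\theta}\psi=z\cot\theta,\qquad
\frac{\psi_{\theta\theta}}\psi=-z-3z^2u^2\cos^2\theta .
\end{gather*}
Hence $\Ric_{\hat g_u}$ is diagonal, and its eigenvalues in the directions $\theta$, $\omega$ and $t$ are
\[
d-3+z+3z^2u^2\cos^2\theta,\qquad d-3+z,\qquad(d-2)z+3z^2u^2\cos^2\theta .
\]
Using $u_r=\dot u/w^2$ and $u_{rr}+2w'u_r/w=\ddot u/w^4$, we obtain
\begin{align*}
\Ric(X,X)\ge{}&\big[d-1-z\sin^2\theta\,(2\dot u^2-u\ddot u)\big]w^{-4}X_r^2\\
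&+3z^2\big(X_ru_r\sin\theta+X_\theta u\cos\theta\big)^2+\big(z-O(\eps^2)\big)\hat g_u(\hat X,\hat X).
\end{align*}
Now $z\sin^2\theta\le(1+u^2)^{-1}\le z$. So the first term is nonnegative by \eqref{eq:ode}, and the last is nonnegative for small $\eps$. The values $\theta=0$ and $\theta=\pi/2$ are covered by continuity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
Let $k=\sqrt{d-1}=2p_d-1$ and
\[
U(\xi)=\frac{\cosh(kn)}{\cosh(k(\xi-n))},\qquad\text{so that}\qquad2\dot U^2-U\ddot U=(d-1)U^2 .
\]
Let $u$ be $U$ times a cutoff that equals $1$ on $[-L,L]$, vanishes outside $[-L-1,L+1]$ and has $C^2$-norm bounded independently of $L$. Since $U,\dot U,\ddot U$ tend to zero at infinity, \eqref{eq:ode} holds once $L>n+1$ is large. Note that $u\le1$ on $[-1,0]$ and $u\asymp e^{kn}$ on $[n-1,n+1]$.

Choose $\eps=\eps_n<1/4$ as in Lemma~\ref{lem:ricci}, and let $\Om_n=\{0\le t\le\pi\}\subset S^d$. Its boundary is the fixed sphere of the isometry $t\mapsto-t$, so it is connected and totally geodesic. Since $w_\eps\le\eps$ and $\hat g_u\le\hat g_0$, the diameter of $\Om_n$ is at most $3+\pi\eps\le4$.

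We have $\sin\theta\le(1+u)\psi\le2$, and the metric induced on the boundary does not involve $u$. So on the support of $u$, the volume of $\Om_n$ and the area of $\partial\Om_n$ per unit of $\xi$ are comparable to
\[
\eps^{d-1}\frac{w^{d+1}}{1+u}\qquad\text{and}\qquad\eps^{d-2}w^d,
\]
respectively. The range $\xi\in[-1,0]$ and the bound $w_\eps\le\eps$ show that $|\Om_n|\asymp\eps^{d-1}$ and $|\partial\Om_n|\asymp\eps^{d-2}$.

Fix $0\ne\chi\in C_c^\infty(-1,1)$ and put $f_n=\chi(\xi-n)$. On the support of $f_n$ we have $w\asymp e^{-n}$ and $|\na f_n|\le Cw^{-2}\le Ce^{2n}$. This gives the two boundary estimates, and
\[
\lambda_{\Om_n}(|f_n|^p+|\na f_n|^p)\le Ce^{2pn}e^{-(d+1)n}e^{-kn}=Ce^{-dn}e^{2(p-p_d)n}.\qedhere
\]
\end{proof}

\end{document}
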